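\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mods}{\mathsf{mod}}
\newcommand{\wide}{\mathsf{wide}}
\newcommand{\sbrick}{\mathsf{sbrick}}
\newcommand{\tperp}{\tau\text{-}\mathsf{perp}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\U}{\mathcal{U}}
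\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Tc}{\mathsf{T}}

\title[Counting increasing chains of wide subcategories]{Counting increasing chains in the lattice of wide subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard and Hanson showed that $\tau$-exceptional sequences give an EL-labeling of the lattice of wide subcategories of a $\tau$-tilting finite algebra, provided its bricks can be totally ordered compatibly with the nonzero morphisms. We give a short proof. A greedy construction produces an increasing chain in every interval. There can be no others, because increasing chains are determined by semibricks, and there are exactly as many semibricks as wide subcategories. We then drop the finiteness hypothesis and determine exactly which intervals of $\tau$-perpendicular subcategories satisfy the EL condition. An example with three simple modules shows that some do not.
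\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1980, Bj\"orner showed how to shell a poset by labeling its cover relations so that each interval has a single increasing chain, which is also the lexicographically first chain \cite{Bj}. Athanasiadis, Brady, and Watt found such an \emph{EL-labeling} for the noncrossing partitions of any finite Coxeter group \cite{ABW}. Ingalls and Thomas then realized the noncrossing partitions of a Dynkin quiver as the wide subcategories of its category of representations \cite{IT}. It is therefore natural to look for EL-labelings of the lattice $\wide(\mods\Lambda)$ for other finite-dimensional algebras $\Lambda$.

Barnard and Hanson \cite{BH} labeled the cover relations of this lattice by bricks, using the $\tau$-exceptional sequences of Buan and Marsh \cite{BM1,BM2}. They call a total order $\preceq$ on bricks \emph{reverse-hom-orthogonal}, or \emph{rho}, if $\Hom(B,C)\neq 0$ implies $B\preceq C$. Algebras admitting such an order on all bricks have since been studied under the name \emph{brick-directed} \cite{AIMP}. Our goal is a simpler proof of the first main theorem of \cite{BH}, stated there as Theorems~1 and~5.9. (The results of \cite{BH} on semidistributive lattices are not treated here.)

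\begin{thmIntro}[Theorem~\ref{thm:finite} and Corollary~\ref{cor:directed}]\label{thm:A}
Let $\Lambda$ be a $\tau$-tilting finite algebra. Every rho order on its bricks makes the brick labeling of $\wide(\mods\Lambda)$ an EL-labeling. In particular, such an order exists and gives an EL-labeling whenever $\Lambda$ is representation-directed.
\end{thmIntro}

The proof in \cite{BH} translates chains into ordered $\tau$-rigid modules, using the bijection of Mendoza and Treffinger \cite{MT} and its compatibility with iterated reduction \cite{BM2,BuH}. It then compares these modules through Asai's correspondence with semibricks \cite{Asai}. None of these steps is needed here. To descend from $\W$ to $\U$, we repeatedly use the least brick with no nonzero map to $\U$. This gives an increasing chain which is lexicographically first. Uniqueness is then the pigeonhole principle: there are at most as many increasing chains starting at $\W$ as there are semibricks in $\W$, hence at most as many as there are possible endpoints. Beyond the facts needed to define the labeling, we use only almost split sequences, Ringel's bijection between semibricks and wide subcategories, and the basic characterizations of $\tau$-tilting finiteness.

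Theorem~5.9 of \cite{BH} is phrased for the poset $\tperp(\mods\Lambda)$ of $\tau$-perpendicular subcategories of an arbitrary algebra. This poset is finite exactly when $\Lambda$ is $\tau$-tilting finite, and it then equals $\wide(\mods\Lambda)$. So Theorem~\ref{thm:A} covers every finite poset in that statement. For infinite posets the statement needs a correction, and one more lemma gives its sharp form.

\begin{thmIntro}[Theorem~\ref{thm:general} and Example~\ref{ex:counter}]\label{thm:B}
Let $\Lambda$ be any finite-dimensional algebra with an rho order on the labels of $\tperp(\mods\Lambda)$. An interval $[\U,\W]$ satisfies the EL condition if and only if the torsion class $\{X\in\W\mid\Hom(X,\U)=0\}$ is functorially finite in $\W$. There is an algebra with an rho order on all of its bricks for which some interval has no increasing chain.
\end{thmIntro}

Several ingredients come from earlier work. The observation that an increasing chain is labeled by a semibrick, and the relevance of the torsion class in Theorem~\ref{thm:B}, appear in \cite[Lemma~5.3 and Proposition~5.4]{BH}. Our treatment of minimal generators goes back to Auslander and Smal{\o} \cite{AS1}. The extension argument in Lemma~\ref{lem:step} adapts the minimal extending modules of \cite{BCZ}, which are used in a similar way in \cite[Proposition~8.4]{BH}. The counting argument and Theorem~\ref{thm:B} appear to be new.

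Section~\ref{sec:background} recalls the labeling, Section~\ref{sec:EL} proves Theorem~\ref{thm:A}, and Section~\ref{sec:infinite} proves Theorem~\ref{thm:B}. We close with a brief discussion.

\section{Wide subcategories and their brick labeling}\label{sec:background}

Let $\Lambda$ be a finite-dimensional algebra over a field $K$. Modules are finitely generated and are considered up to isomorphism. A subcategory of $\mods\Lambda$ is \emph{wide} if it is closed under kernels, cokernels, and extensions. Throughout, $\W$ denotes a wide subcategory which is equivalent to the module category of a finite-dimensional algebra. Subobjects, quotients, and the Auslander--Reiten translation $\tau_\W$ are taken in $\W$, and $\rk\W$ is the number of simple objects of $\W$.

\subsection{Torsion classes and semibricks}

A \emph{torsion class} of $\W$ is a subcategory closed under quotients and extensions. We write $\Tc_\W(\mathcal{C})$ for the smallest one containing $\mathcal{C}$, and $\Gen_\W N$ for the category of quotients of finite direct sums of copies of $N$. A torsion class is \emph{functorially finite} if it equals $\Gen_\W N$ for some $N\in\W$. This agrees with the usual definition by \cite{AS1,AS2}.

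\begin{notation}
For a module or subcategory $\U$, we denote by
\[
\Lp(\U,\W)=\{X\in\W\mid\Hom(X,\U)=0\}
\]
its left perpendicular category in $\W$. This is a torsion class of $\W$.
\end{notation}

A \emph{brick} is a module whose endomorphism ring is a division ring. A \emph{semibrick} is a set of bricks with no nonzero maps between distinct members. We write $\sbrick(\W)$ and $\wide(\W)$ for the sets of semibricks and wide subcategories contained in $\W$.

\begin{theorem}\label{thm:standard}\
\begin{enumerate}
\item \cite[1.2]{Ringel} Taking simple objects is a bijection $\wide(\W)\to\sbrick(\W)$.
\item \cite[Theorems~3.8 and~4.2]{DIJ} An algebra is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if all of its torsion classes are functorially finite.
\end{enumerate}
\end{theorem}

We use almost split sequences only through the following standard fact.

\begin{lemma}\label{lem:AR}
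Let $M\in\W$ be indecomposable, and let $\iota\colon X\to\tau_\W M$ be the inclusion of a nonzero subobject. There is an exact sequence $0\to X\to E\to M\to 0$ in $\W$ such that $\iota$ does not extend to $E$. In particular, this sequence does not split.
\end{lemma}

\begin{proof}
Let $\eta\in\Ext^1(M,\tau_\W M)$ be the almost split sequence. The projection $p\colon\tau_\W M\to\tau_\W M/X$ is not a split monomorphism, so $p_*\eta=0$. Hence $\eta=\iota_*\xi$ for some $\xi\in\Ext^1(M,X)$. Since $\iota_*\xi\neq0$, the map $\iota$ does not extend to the middle term of $\xi$.
\end{proof}

\subsection{The brick labeling}

An object $M\in\W$ is \emph{$\tau$-rigid in $\W$} if $\Hom(M,\tau_\W M)=0$. For such an $M$ which is indecomposable, put
\[
\J_\W(M)=\{X\in\W\mid\Hom(M,X)=0=\Hom(X,\tau_\W M)\},\qquad \beta(M)=M/(\rad\End M)M.
\]
The labeling rests on the first two of the following facts. The third is needed only for algebras which are not $\tau$-tilting finite.

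\begin{theorem}\label{thm:reduction}
Let $M$ be indecomposable and $\tau$-rigid in $\W$.
\begin{enumerate}
\item \cite[Theorem~3.8]{Jasso}, \cite[Theorem~4.12]{DIRRT} The subcategory $\J_\W(M)$ is wide, and it is equivalent to a module category of rank $\rk\W-1$.
\item \cite[Theorem~4.1 and Lemma~4.3]{DIJ} The object $\beta(M)$ is a brick in $\W$, and $\Gen_\W M=\Tc_\W(\beta(M))$. Distinct indecomposable $\tau$-rigid objects of $\W$ give distinct bricks.
\item \cite[Section~3]{Jasso} Let $\T$ be a torsion class of $\W$ with $M\in\T$ and $\Hom(\T,\tau_\W M)=0$. Then $\T$ is functorially finite in $\W$ if and only if $\T\cap\J_\W(M)$ is functorially finite in $\J_\W(M)$.
\end{enumerate}
\end{theorem}

\begin{definition}
The poset $\tperp(\mods\Lambda)$ consists of the subcategories reachable from $\mods\Lambda$ by steps $\W\mapsto\J_\W(M)$, with $M$ indecomposable and $\tau$-rigid in $\W$. It is ordered by reachability. Each step lowers the rank by one, so the steps are the cover relations. The \emph{label} of the cover relation $\W\gtrdot\J_\W(M)$ is $\beta(M)$.
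\end{definition}

By \cite{BM2,BuH}, a cover relation determines $M$, and this is the labeled poset of \cite[Section~4]{BH}. Its saturated chains are the $\tau$-exceptional sequences. The bricks which occur as labels are called \emph{sf-bricks} in \cite{BH}, and every brick occurs when $\Lambda$ is $\tau$-tilting finite.

By a \emph{chain from $\W$ to $\U$} we always mean a saturated chain
\[
\W=\W_0\gtrdot\W_1\gtrdot\cdots\gtrdot\W_k=\U,\qquad k\geq 0.
\]
As in \cite{BH}, its labels $B_1,\ldots,B_k$ are read from the top down.

\begin{remark}\label{rem:labels}
Writing $\W_i=\J_{\W_{i-1}}(M_i)$, the brick $B_i\in\W_{i-1}$ is a quotient of $M_i$. Thus $\Hom(B_i,\W_i)=0$, which gives the first two statements below. The third follows from Theorem~\ref{thm:reduction}(2).
\begin{enumerate}
\item Every $B_i$ lies in $\Lp(\U,\W)$.
\item $\Hom(B_i,B_j)=0$ for $i<j$. In particular, the labels are distinct.
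\item A chain starting at $\W$ is determined by its sequence of labels.
\end{enumerate}
\end{remark}

\begin{definition}
An \emph{rho order} is a total order $\preceq$ on the set of labels such that $\Hom(B,C)\neq0$ implies $B\preceq C$. A chain is \emph{increasing} if $B_1\prec\cdots\prec B_k$. An interval $[\U,\W]$ satisfies the \emph{EL condition} if there is exactly one increasing chain from $\W$ to $\U$, and its label sequence lexicographically precedes that of every other chain from $\W$ to $\U$. The labeling is an \emph{EL-labeling} if every interval satisfies this condition.
\end{definition}

\section{Greedy chains and the EL-labeling}\label{sec:EL}

Fix an rho order $\preceq$ and let $\W\in\tperp(\mods\Lambda)$. We first find the initial step of the greedy chain.

\begin{lemma}\label{lem:step}
Let $\U\subsetneq\W$ be wide, and suppose $\Lp=\Lp(\U,\W)$ is functorially finite in $\W$. There is an indecomposable $M\in\Lp$, which is $\tau$-rigid in $\W$, such that
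\begin{enumerate}
\item $\U\subseteq\J_\W(M)$ and $\Hom(\Lp,\tau_\W M)=0$;
\item $\beta(M)\preceq C$ for every label $C\in\Lp$.
\end{enumerate}
\end{lemma}

\begin{proof}
An object of $\W$ lies in $\Lp$ exactly when it has no nonzero map to a simple object of $\U$. By Schur's lemma, this holds for every proper quotient of a simple object of $\U$. If $\Lp$ were zero, the simple objects of $\U$ would thus be simple in $\W$. Every simple object of $\W$ would have a nonzero map to one of them, and so would be one of them, forcing $\U=\W$. Hence $\Lp\neq0$.

Write $\Lp=\Gen_\W(N_1\oplus\cdots\oplus N_r)$ with the $N_i$ indecomposable and $r\geq1$ minimal. Let $N$ be any $N_i$, and let $N'$ be the sum of the others. We claim that
\begin{equation}\label{eq:split}
\text{every epimorphism $E\to N$ with $E\in\Lp$ splits.}\tag{$*$}
\end{equation}
Indeed, precompose with an epimorphism $(N\oplus N')^s\to E$. If the claim fails, no component $N\to N$ of the composite is invertible. Then $N=Z+(\rad\End N)N$, where $Z$ is the sum of the images of all maps $N'\to N$. Since $Z$ is stable under $\End N$ and the radical is nilpotent, $N=Z$. This contradicts the minimality of $r$.

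Now let $X$ be either an object of $\Lp$ or a simple object of $\U$. Suppose there is a map $X\to\tau_\W N$ with image $Y\neq0$. Lemma~\ref{lem:AR} gives a nonsplit sequence
\[
0\to Y\to E\to N\to0.
\]
We show that $E\in\Lp$, contradicting \eqref{eq:split}. This is clear if $X\in\Lp$. If $X$ is simple in $\U$, consider a map $g\colon E\to S$ with $S$ simple in $\U$. The composite $X\to Y\to E\to S$ is not invertible, as otherwise $g|_Y$ would be invertible and the sequence would split. So the composite is zero. Thus $g$ factors through $N\in\Lp$, and $g=0$.

We have shown that $\Hom(\Lp,\tau_\W N)=0=\Hom(\U,\tau_\W N)$. As $N\in\Lp$, it follows that every $N_i$ is $\tau$-rigid in $\W$ and satisfies (1).

Let $M$ be the $N_i$ for which $\beta(N_i)$ is least. A label $C\in\Lp$ receives a nonzero map from some $N_i$. The torsion class $\Lp(C,\W)$ then does not contain $N_i$, so by Theorem~\ref{thm:reduction}(2) it does not contain $\beta(N_i)$. Hence $\Hom(\beta(N_i),C)\neq0$, and $\beta(M)\preceq\beta(N_i)\preceq C$.
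\end{proof}

\begin{proposition}\label{prop:greedy}
Let $\U\subseteq\W$ be wide, and suppose $\Lp(\U,\W)$ is functorially finite in $\W$. Then there is an increasing chain from $\W$ to $\U$ which lexicographically precedes every other chain from $\W$ to $\U$.
\end{proposition}

\begin{proof}
We use induction on $\rk\W$, and may assume $\U\neq\W$. Take $M$ as in Lemma~\ref{lem:step} and put $\V=\J_\W(M)\supseteq\U$. The torsion class $\Lp(\U,\V)=\Lp(\U,\W)\cap\V$ is functorially finite in $\V$ by Theorem~\ref{thm:reduction}(3). (This is automatic if $\Lambda$ is $\tau$-tilting finite.) Induction gives a chain from $\V$ to $\U$, to which we prepend $\W\gtrdot\V$.

By Remark~\ref{rem:labels} and Lemma~\ref{lem:step}(2), the first label $\beta(M)$ is strictly smaller than the later ones, so the chain is increasing. For the same reason, a chain from $\W$ to $\U$ which does not pass through $\V$ has a strictly larger first label. The chains which pass through $\V$ are handled by the induction hypothesis.
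\end{proof}

We can now prove the main theorem by counting.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:finite}
Let $\Lambda$ be $\tau$-tilting finite, with an rho order $\preceq$. Then $\tperp(\mods\Lambda)=\wide(\mods\Lambda)$ as posets, and the brick labeling is an EL-labeling.
\end{theorem}

\begin{proof}
Each $\W\in\tperp(\mods\Lambda)$ contains finitely many bricks. By Theorem~\ref{thm:standard}(2), Proposition~\ref{prop:greedy} therefore applies to every wide $\U\subseteq\W$. This gives the equality of posets (also known from \cite[Theorem~4.18]{DIRRT}). It remains to prove that increasing chains are unique.

Fix $\W$, and let $\mathcal{I}$ be the set of all increasing chains starting at $\W$. The labels of such a chain form a semibrick: for $i<j$ we have $\Hom(B_i,B_j)=0$ by Remark~\ref{rem:labels}(2), and $\Hom(B_j,B_i)=0$ because $B_i\prec B_j$. Sorting this semibrick recovers the label sequence, and hence the chain. So $\mathcal{I}$ injects into the finite set $\sbrick(\W)$, and Theorem~\ref{thm:standard}(1) gives
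\[
|\mathcal{I}|\leq|\sbrick(\W)|=|\wide(\W)|.
\]
By Proposition~\ref{prop:greedy}, the map $\mathcal{I}\to\wide(\W)$ sending a chain to its last term is surjective. It is therefore bijective.
\end{proof}

\begin{corollary}\label{cor:directed}
If $\Lambda$ is representation-directed, then some total order on its bricks makes the brick labeling of $\wide(\mods\Lambda)$ an EL-labeling.
\end{corollary}

\begin{proof}
Such an algebra has finitely many indecomposable modules, and there is no cycle of nonzero nonisomorphisms among them \cite[Section~IX.3]{ASS}. Thus the relation $\Hom(B,C)\neq0$ generates a partial order on the bricks. Any linear extension is an rho order.
\end{proof}

\begin{example}\label{ex:A2}
Let $\Lambda=K(1\to2)$, with the rho order $S_2\prec P_1\prec S_1$. The increasing chains starting at $\mods\Lambda$ have label sequences
\[
(\,),\qquad(S_2),\qquad(P_1),\qquad(S_1),\qquad(S_2,S_1),
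\]
one for each semibrick. They end at $\mods\Lambda$, $\add S_1$, $\add S_2$, $\add P_1$, and $0$, respectively.
\end{example}

\section{Beyond $\tau$-tilting finite algebras}\label{sec:infinite}

In this section, $\Lambda$ is any finite-dimensional algebra with an rho order. Proposition~\ref{prop:greedy} still applies, so we need only a substitute for the count.

\subsection{A criterion for the EL condition}

Let $M$ be indecomposable and $\tau$-rigid in $\W$. For $X\in\W$, let $tX$ be the sum of the images of all maps $M\to X$. Since $\Gen_\W M$ is a torsion class, $\Hom(M,X/tX)=0$. Consequently,
\begin{equation}\label{eq:trace}
\text{if $\Hom(X,\tau_\W M)=0$, then $X/tX\in\J_\W(M)$.}\tag{$**$}
\end{equation}

\begin{lemma}\label{lem:converse}
Let $\V=\J_\W(M)$ and let $\U\subseteq\V$ be wide. If $\Hom(\Lp(\U,\V),\beta(M))=0$, then $\Hom(\Lp(\U,\W),\tau_\W M)=0$.
\end{lemma}

\begin{proof}
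Suppose not, and choose $X\in\Lp(\U,\W)$ such that $\dim\Hom(X,\tau_\W M)$ is positive and as small as possible. Replacing $X$ by the image of a nonzero map, we may assume $X\subseteq\tau_\W M$. Take the sequence
\[
0\to X\to E\xrightarrow{\ \pi\ }M\to0
\]
of Lemma~\ref{lem:AR}. Its end terms lie in $\Lp(\U,\W)$, so $E$ does too. The restriction map $\Hom(E,\tau_\W M)\to\Hom(X,\tau_\W M)$ is injective because $M$ is $\tau$-rigid, and its image misses the inclusion. By minimality, $\Hom(E,\tau_\W M)=0$.

Now \eqref{eq:trace} gives $E/tE\in\Lp(\U,\V)$. By hypothesis, the epimorphism $E\to M\to\beta(M)$ cannot vanish on $tE$. So there is a map $h\colon M\to E$ for which the image of $\pi h$ is not contained in $(\rad\End M)M$. Then $\pi h$ is invertible and the sequence splits, a contradiction.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:general}
For an interval $[\U,\W]$ of $\tperp(\mods\Lambda)$, the following are equivalent.
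\begin{enumerate}
\item $\Lp(\U,\W)$ is functorially finite in $\W$.
\item There is an increasing chain from $\W$ to $\U$.
\item $[\U,\W]$ satisfies the EL condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:greedy} gives $(1\Rightarrow2)$, and $(3\Rightarrow2)$ is trivial.

$(2\Rightarrow1)$: Let $B_1\prec\cdots\prec B_k$ be the labels of an increasing chain from $\W$ to $\U$. We prove by induction on $k$ that $\Lp(\U,\W)$ is functorially finite and that
\begin{equation}\label{eq:generate}
\Lp(\U,\W)=\Tc_\W(B_1,\ldots,B_k).\tag{$\dagger$}
\end{equation}
For $k=0$, both sides are zero. Otherwise, let $\V=\J_\W(M)$ be the second term of the chain, so that $B_1=\beta(M)$. By induction, $\Lp(\U,\V)=\Tc_\V(B_2,\ldots,B_k)$ is functorially finite in $\V$. The rho property puts $B_2,\ldots,B_k$ in the torsion class $\Lp(B_1,\V)$, so $\Hom(\Lp(\U,\V),B_1)=0$. Lemma~\ref{lem:converse} gives $\Hom(\Lp(\U,\W),\tau_\W M)=0$. Thus $\Lp(\U,\W)$ is functorially finite by Theorem~\ref{thm:reduction}(3). By \eqref{eq:trace}, each $X\in\Lp(\U,\W)$ is an extension of $X/tX\in\Lp(\U,\V)$ by $tX\in\Tc_\W(B_1)$. This proves one inclusion in \eqref{eq:generate}, and the other is Remark~\ref{rem:labels}(1).

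$(2\Rightarrow3)$: By \eqref{eq:generate}, every label $C\in\Lp(\U,\W)$ receives a nonzero map from some $B_i$, so $B_1\preceq B_i\preceq C$. Thus any increasing chain from $\W$ to $\U\neq\W$ begins with the least label in $\Lp(\U,\W)$. By induction on the length, there is only one such chain. Since (1) holds, it is the chain of Proposition~\ref{prop:greedy}.
\end{proof}

For instance, condition (1) holds when $\U=0$, and condition (2) holds in every interval of length at most one. So the labeling is an EL-labeling for every algebra with two simple modules and an rho order, such as the Kronecker algebra.

\subsection{An interval with no increasing chain}

The next algebra is modeled on \cite[Example~3.13]{Asai}, which distinguishes left finite from right finite semibricks.

\begin{example}\label{ex:counter}
Let $\Lambda$ be given by the quiver
\[
0\xrightarrow{\ c\ }1\overset{a}{\underset{b}{\rightrightarrows}}2
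\]
with the relation $b\circ c=0$. We call a representation a \emph{Kronecker module} if it vanishes at vertex $0$. A Kronecker module $X$ extends to a representation $\overline{X}$ by placing $\ker b$ at vertex $0$, with $c$ the inclusion.

\emph{There is an rho order on all bricks.} The algebra is a string algebra, and the only band is that of the Kronecker quiver. A string involving $c$ does so once, at one of its ends. By \cite{BR}, the indecomposable modules are therefore $S_0$, the indecomposable Kronecker modules $X$, and the modules $\overline{X}$ for those $X$ with $\ker b\neq0$.

On each of these other than $S_0$, the map $c$ is injective. Hence none of them receives a nonzero map from $S_0$, and a morphism between two of them is determined by its restriction to the Kronecker parts. It follows that $\End\overline{X}=\End X$. Moreover, if $X$ is a brick with $\ker b\neq0$, then $\Hom(\overline{X},X)=0$, since such a map must kill $\ker b$. Now list the Kronecker bricks: first the preprojective ones by increasing dimension, then the regular ones in any order, then the preinjective ones by decreasing dimension. Insert each new brick $\overline{X}$ immediately after $X$, and put $S_0$ last. This is an rho order.

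\emph{The interval.} Let $R$ be the Kronecker module $K\rightrightarrows K$ with $a=1$ and $b=0$, and put $\U=\add\overline{R}$. The minimal projective presentation $P_1\to P_0$ of $S_0$ is given by $c$. By \cite[Proposition~2.4]{AIR}, a representation has no nonzero map to $\tau S_0$ exactly when $c$ acts surjectively. So $S_0$ is $\tau$-rigid, and $\V=\J_{\mods\Lambda}(S_0)$ consists of the representations on which $c$ is invertible. These have $b=0$, so $\V\simeq\mods K(1\to2)$, with $\overline{R}$ as the indecomposable projective-injective object. By Example~\ref{ex:A2}, we have $\mods\Lambda\gtrdot\V\gtrdot\U$.

\emph{Condition (1) fails.} Suppose $\Lp(\U,\mods\Lambda)=\Gen N$, and let $N'$ be the largest quotient of $N$ which is a Kronecker module. The Kronecker modules in $\Gen N$ are those with no nonzero map to $R$. They include $N'$, and all of them are generated by $N'$. Every indecomposable preprojective Kronecker module has a nonzero map to $R$, so $N'$ has only regular and preinjective summands. Now take a tube not containing $R$. Its modules have no nonzero map to $R$, so they are generated by $N'$. They receive no nonzero maps from preinjectives, and they are uniserial in the abelian category of regular modules. Hence their regular lengths are bounded by those of the regular summands of $N'$. This is absurd.

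By Theorem~\ref{thm:general}, the interval $[\U,\mods\Lambda]$ has no increasing chain, for any rho order.
\end{example}

\begin{remark}
Example~\ref{ex:counter} shows that \cite[Theorem~5.9]{BH} does not hold for infinite posets without a further hypothesis. The argument in \cite[Lemma~5.8]{BH} starts from a lexicographically smallest chain, whose existence is not guaranteed in an infinite interval. The finite case, including Theorem~1 of \cite{BH}, is unaffected.
\end{remark}

\section{Discussion}

The proof of Theorem~\ref{thm:finite} shows that the injection $\mathcal{I}\to\sbrick(\W)$ is also bijective. Thus every semibrick, written in increasing order, is the label sequence of a $\tau$-exceptional sequence. By \eqref{eq:generate}, the increasing chain from $\W$ to $\U$ corresponds to the semibrick which generates $\Lp(\U,\W)$.

An rho order is not necessary for the brick labeling to be an EL-labeling. Hanson \cite{Hanson} treats the shard intersection order in type A, which is the lattice of wide subcategories of a preprojective algebra, and leaves the case of a general $\tau$-tilting finite algebra open. The count suggests one approach. If the lexicographically first chains are increasing, then uniqueness follows from any injection of the increasing chains starting at $\W$ into $\sbrick(\W)$, whether or not it is given by the set of labels.

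\end{document}
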